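\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Sharply $2$-transitive groups with solvable point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tX}{\widetilde X}
\newcommand{\tK}{\widetilde K}

\begin{document}
\maketitle
\begin{abstract}
We construct simple sharply $2$-transitive groups whose point stabilizers are solvable of exponent $27$. Hence a sharply $2$-transitive group with solvable or locally finite point stabilizers need not come from a near-field.
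\end{abstract}

\section{Introduction}

A sharply $2$-transitive group is said to \emph{split} if it has a regular normal subgroup or, equivalently, if it is the affine group of a near-field. All finite ones split, and this is the starting point of their classification by Zassenhaus \cite{Z}. The free constructions in \cite{RST,TZ}, and in \cite{T3} for sharply $3$-transitive groups, showed that the infinite case is different. There are now non-split sharply $2$-transitive groups in other characteristics \cite{RT,AAT}, as well as simple ones \cite{AT,AG}.

One is thus led to ask how much of the classical theory survives if the point stabilizer is small, as it is for the affine group of a field. Splitting is known if the stabilizer is abelian (see \cite{Maz}), a $2$-group \cite{Su} or of exponent $3$ or $6$ \cite{Mayr}, and also if the whole group is locally finite \cite{W}. Problem 12.48(a) of the Kourovka Notebook \cite{Ko} asks whether a locally finite stabilizer suffices. In the other direction, Amelio \cite{Am} used methods from the Burnside problem to obtain non-split groups of very large finite exponent. To our knowledge, none of the known non-split examples has a solvable or a locally finite point stabilizer.

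We show that these conditions do not force splitting, even when imposed together. There is a solvable group $P$ of exponent $27$ such that every countable group embeds into a simple sharply $2$-transitive group with point stabilizer $P$. The group $P$ is locally finite and locally nilpotent, and has derived length $3$. Our method does not decide the cases of metabelian or nilpotent stabilizers. The latter, which is the case of a split BN-pair, is raised in \cite[Remark 4.6]{T26}.

\section{The main theorem}

For a group $L$ let $\Phi(L)$ be the subgroup generated by all commutators and all cubes, and write $\Phi^2(L)=\Phi(\Phi(L))$ and so on. With $F_n$ the free group of rank $n$ we put
\[P_n=F_n/\Phi^3(F_n),\qquad P=F_\omega/\Phi^3(F_\omega).\]
Each $P_n$ is a finite $3$-group and a retract of $P_{n+1}$, and $P$ is the union of the $P_n$. The subgroup $\Phi^2(P_n)$ is elementary abelian and equals $P_n\cap\Phi^2(P_{n+1})$.

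Groups act on the left. An action is \emph{$2$-sharp} if only the identity fixes two distinct points.

\begin{theorem}\label{t:main}
Let $G_0$ be a countable group containing an involution $\tau$. Suppose that $G_0$ acts transitively on a set $X_0$ and that
\begin{enumerate}
\item the stabilizer of a point $x_0$ is $P_n$ for some $n\geq 0$;
\item the action is $2$-sharp;
\item $A_uv\cap A_vu=\emptyset$ for all points $u\neq v$, where $A_u$ denotes $\Phi^2$ of the stabilizer of $u$.
\end{enumerate}
Then this action extends to a sharply $2$-transitive action of a countable simple group $G\geq G_0$ on a set $Y\supseteq X_0$ with $G_{x_0}=P$.
\end{theorem}

\begin{remark}\label{r:regular}
Conditions 1--3 hold with $n=0$ for every regular action.
\end{remark}

\begin{corollary}
Every countable group embeds into a countable simple sharply $2$-transitive group whose point stabilizers are solvable, locally finite and of exponent $27$. There are $2^{\aleph_0}$ pairwise non-isomorphic such groups, and none of them splits.
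\end{corollary}

\begin{proof}
Given a countable group $L$, apply Theorem~\ref{t:main} to the regular action of $L\times\Z/2\Z$. The resulting group is simple and not regular, so it has no regular normal subgroup. There are $2^{\aleph_0}$ finitely generated groups, and a countable group contains only countably many of them.
\end{proof}

In particular, Problem 12.48(a) of \cite{Ko} has a negative answer.

\begin{remark}
These groups are not point stabilizers of sharply $3$-transitive groups. In such a group, the involution exchanging two points $x,y$ and fixing a third point would have no other fixed point. It would therefore centralize no nontrivial element of the stabilizer $P$ of $x$ and $y$. But a locally finite group with a fixed point free automorphism of order $2$ is abelian.
\end{remark}

\section{The construction}

As in \cite{RST,TZ,T3} we reach transitivity by adding one generator at a time. Each new generator enlarges the point stabilizer from $P_n$ to $P_n*\Z$, and we then impose the relations that turn this group into $P_{n+1}$. This is a Dehn filling in the sense of \cite{Os,GM}. The filling theorems do not apply, however, because solvability forces short relations: $\Phi^2(P_n)$ has to commute with its conjugates. Condition 3 of Theorem~\ref{t:main} keeps these relations from producing positive curvature, and the main work is to show that this condition is preserved.

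\begin{definition}
A countable group $H$ \emph{acts well} on $X$ if the action is transitive and satisfies conditions 1--3 of Theorem~\ref{t:main}. An \emph{extension} of this action is an action of a group $H'\geq H$ on a set $X'\supseteq X$ which restricts to the given one.
\end{definition}

A \emph{pair} is a set of two points, and an element \emph{flips} a pair if it exchanges these points. If $H$ acts well, then the setwise stabilizer of a pair has order at most $2$, and involutions have no fixed points.

The first lemma will make the final group simple. Bounded products of involutions are used for the same purpose in \cite{AT}.

\begin{lemma}[Adding involutions]\label{l:inv}
Suppose that $H$ acts well on $X$ and let $g\in H$. Then there is an extension $(H',X')$ with the same point stabilizer such that $H'$ acts well, $H'$ is not transitive on pairs, and $g$ is a product of four involutions of $H'$.
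\end{lemma}

\begin{proof}
Consider an amalgam $H*_CL$ with $C$ torsion free and $L$ countable, acting on the cosets of $H_{x_0}$. This set is a disjoint union of copies of $X$, one for each vertex $hH$ of the Bass--Serre tree. A nontrivial element fixing a point $u$ has finite order, so it fixes no edge, and the only vertex it fixes is that of $u$. Hence the action is $2$-sharp. Suppose that $av=bu$ with $u\neq v$, $a\in A_u$ and $b\in A_v$. Then $a\neq1$. If the vertices of $u$ and $v$ have distance $d$, then those of $v$ and $av$ have distance $2d$, whereas those of $v$ and $bu$ have distance $d$. So $d=0$, contradicting condition 3 for $H$. Thus $H*_CL$ acts well.

Now form $H*\langle t\rangle$ with $t$ of infinite order. Then amalgamate two infinite dihedral groups along their translation subgroups, the first over $\langle t\rangle$ and the second over $\langle gt\rangle$. In the resulting group both $gt$ and $t\inv$ are products of two involutions. The translates of $X$ form a system of blocks, and so do the translates of the orbit of $x_0$ under $H*\langle t\rangle$. The latter system is nontrivial, so the group is not transitive on pairs.
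\end{proof}

\begin{proposition}[Joining pairs]\label{p:join}
Suppose that $H$ acts well on $X$ with $H_{x_0}=P_n$. Let $\tau\in H$ be an involution, let $E=\{x_0,\tau x_0\}$, and let $B=\{x_1,x_2\}$ be a pair outside the orbit of $E$. Then there is an extension $(H',X')$ such that $H'$ acts well, $H'_{x_0}=P_{n+1}$ with $P_n$ embedded in the standard way, and the following holds:
\begin{enumerate}
\item if no element of $H$ flips $B$, then some element of $H'$ does;
\item if an element $\iota\in H$ flips $B$, then $B$ lies in the $H'$-orbit of $E$.
\end{enumerate}
\end{proposition}

We keep these assumptions until the proposition is proved.

\medskip\noindent
{\bf Terminology and notation.}
In the two cases of the proposition put
\[\tH=\langle H,s\mid s^2=1\rangle\qquad\text{and}\qquad \tH=\langle H,s\mid s\tau s\inv=\iota\rangle,\]
respectively. Let $T$ be the tree with vertices $gH$ and edges $\{gH,gsH\}$, $g\in\tH$. The induced $\tH$-set $\tH\times_HX$ consists of one copy $gX$ of $X$ for each vertex of $T$. We obtain $\tX$ from it by gluing adjacent copies along a pair:
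\[
\begin{array}{lll}
gsx_1=gx_2,& gsx_2=gx_1&\text{in case 1},\\
gsx_0=gx_1,& gs\tau x_0=gx_2&\text{in case 2}.
\end{array}
\]
Since $T$ is a tree, each copy embeds into $\tX$. We call these copies, and also the corresponding vertices of $T$, \emph{pieces}. The pieces containing a given point $u$ span a subtree $T_u$.

The edges of $T$ at the piece $X$ correspond bijectively to the pairs in the $H$-orbit of $B$ in case 1, and to those in the $H$-orbits of $B$ and $E$ in case 2. So each piece $\xi$ carries a graph $\Gamma_\xi$ without loops or multiple edges, whose vertices are the points of $\xi$ and whose edges are the glued pairs. A \emph{corner} at $u$ in $\xi$ consists of two different edges $\{u,v\},\{u,w\}$ of $\Gamma_\xi$. Equivalently, it consists of two different edges of $T_u$ at $\xi$. It is \emph{special} if $w\in\Phi^2(\tH_\xi\cap\tH_u)v$. Condition 3 for $H$ gives
\begin{equation}\label{e:special}
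\text{a cycle of length $3$ in $\Gamma_\xi$ has at most one special corner.}
\end{equation}

In both cases the setwise stabilizer of an edge of $T$ has order $2$ and flips the pair belonging to this edge. It follows that $D=\tH_{x_0}$ acts regularly on the edges of $T_{x_0}$. It is also transitive on the vertices of $T_{x_0}$, with stabilizer $P_n$. Hence
\[D=P_n*\Z\qquad\text{and}\qquad D/\Phi^3(D)=P_{n+1}.\]
For a point $u$ let $N_u=\Phi^3(\tH_u)$, and for a piece $\xi$ let $N_\xi=1$. As $P_n$ embeds into $P_{n+1}$, the group $N_u$ acts freely on $T_u$. Let $M$ be the normal subgroup of $\tH$ generated by all $N_u$, and put
\[H'=\tH/M,\qquad X'=\tX/M,\qquad \Lambda=T_{x_0}/N_{x_0}.\]

A closed path in a graph is \emph{reduced} if it has positive length and, read cyclically, no backtracking. The next lemma uses the familiar description of relations in free solvable groups by flows, cf.\ \cite{DLS}.

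\begin{lemma}[Short relations]\label{l:link}
A reduced closed path in $\Lambda$ of length less than $8$ has length $4$ or $6$, and all its corners are special.
\end{lemma}

\begin{proof}
Put $D_j=\Phi^j(D)$ and $\Lambda_j=T_{x_0}/D_j$, so that $\Lambda=\Lambda_3$. Let $c$ be a reduced closed path in $\Lambda_{j+1}$, let $\bar c$ be its image in $\Lambda_j$, and let $S$ be the subgraph covered by $\bar c$. We claim that $\bar c$ traverses every edge of $S$ at least twice, and every edge ending in a leaf of $S$ at least four times.

Lift $c$ to a path in $T_{x_0}$ leading from an oriented edge $e$ to $ge$, where $g\in D_{j+1}$. Counting the traversals of a fixed edge of $\Lambda_j$ with signs defines a homomorphism $D_j\to\Z/3\Z$. It vanishes on $g$, so no edge is traversed exactly once.

An edge ending in a leaf of $S$ is traversed an even number of times. If this number is $2$, then $\bar c$ visits the leaf just once. At the corresponding vertex $\xi$ the lifted path arrives by an edge $f$ and leaves by $hf$, for some $h$ in $V=(D_j)_\xi$. Now $D_j$ is the fundamental group of a graph of groups over $\Lambda_j$ with trivial edge groups. Multiplying the syllables belonging to the vertex group $V$ gives a homomorphism $D_j\to V/\Phi(V)$, which sends $g$ to the class of $h$. Hence $h\in\Phi(V)\leq D_{j+1}$ and $c$ backtracks. This proves the claim.

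The graph $\Lambda_1$ has no loops, as one sees from the homomorphism $D\to\Z/3\Z$ killing $P_n$. For $j=1$ the graph $S$ thus has two edges or a leaf. So reduced closed paths in $\Lambda_2$ have length at least $4$.

Now let $j=2$ and let $c$ have length less than $8$. Then $S$ has at most three edges and is therefore a tree. It cannot have two different edges ending in leaves, so it is a single edge and $c$ has length $4$ or $6$. Consecutive edges of the lifted path, meeting at $\xi$, then differ by an element of $D_2\cap D_\xi$. This group equals $\Phi^2(D_\xi)$, because $D_\xi$ is a retract of $D$.
\end{proof}

Let $\tK$ be the contractible $2$-complex obtained from $T$ by attaching, for each $u\in\tX$, a cone over $T_u$ with apex $u$. Its vertices are the pieces and the points. Each triangle has a point as its \emph{apex}, an edge of $T$ as its \emph{base}, and two \emph{legs}. Each base lies in exactly two triangles, and $\tH$ acts regularly on the set of triangles. The link of a point $u$ is $T_u$, and the link of a piece $\xi$ is the barycentric subdivision of $\Gamma_\xi$. We put $K=\tK/M$.

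\medskip\noindent
{\bf Diagrams.}
We use a variant of the diagrams of Howie \cite{Ho}, together with a weight test as in \cite{Ge}. Let $L$ be a simply connected complex of triangles, each having three different edges, and let a group $Q$ act on $L$, freely on the set of triangles.

A \emph{diagram} over $(Q,L)$ consists of finitely many polygons, its \emph{faces}, whose sides are glued in pairs to form a $2$-sphere. The boundary of each face is labelled by a closed edge path in $L$. Each gluing comes with an element of $Q$ carrying the label of one side to that of the other. If we go once around a vertex of the sphere, starting in a face where it has label $w$, the gluing elements compose to an element of $Q_w$, the \emph{holonomy} of the vertex. We may always translate the label of a face by an element of $Q$ and adjust the gluing elements accordingly.

One face may be distinguished as the \emph{outer} face; all others are \emph{inner}. We also allow the outer face to be labelled by a path from some $v$ to $qv$ with $q\in Q$. In this case $q$ serves as a gluing element between the two ends of the path when holonomies are computed.

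A diagram is \emph{reduced} if each inner face is labelled by the boundary of a triangle of $L$, and no gluing element between inner faces carries the one triangle to the other. It is \emph{trivial} if its only face is an inner bigon labelled by an edge and its inverse. The two vertices of a trivial diagram have mutually inverse holonomies, and these fix the edge.

\begin{lemma}[Reducing diagrams]\label{l:reduce}
Without changing the outer face, every diagram can be turned into a disjoint union of reduced and trivial diagrams by finitely many steps of the following kinds:
\begin{enumerate}
\item[(a)] a change of the cell structure which keeps all vertices with their holonomies and adds only vertices of trivial holonomy;
\item[(b)] merging two vertices with the same label, their holonomies being multiplied;
\item[(c)] splitting the sphere into two spheres at a vertex. This vertex is replaced by one vertex on each sphere, both with the old label, and the product of their holonomies is the old holonomy.
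\end{enumerate}
If the inner faces are labelled by triangles and the diagram is not reduced, then the number of inner triangles decreases.
\end{lemma}

\begin{proof}
An inner face whose label is null-homotopic in the $1$-skeleton of $L$ can be removed as follows. If it is a bigon, collapse it to an edge, unless the diagram is trivial. Otherwise choose two consecutive sides with mutually inverse labels and contract the diagonal joining their outer ends. This is a step (b) if the diagonal joins different vertices, and a step (c) if it is a loop. It leaves a bigon and a shorter face of the same kind, and we continue with these.

The label of an arbitrary inner face is homotopic in the $1$-skeleton to a product of conjugates of boundaries of triangles. Draw these triangles inside the face, joined to its initial vertex by the conjugating paths, and remove the rest of the face as above. Now all inner faces are labelled by triangles.

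If a gluing element carries one of these triangles to the other, then the two faces are distinct, since $Q$ acts freely on triangles. Erase their common side. The resulting quadrilateral can again be removed, and we have lost two triangles. So the process terminates.
\end{proof}

A vertex with label $w$ in a diagram over $(\tH,\tK)$ is \emph{regular} if its holonomy lies in $N_w$, and \emph{singular} otherwise. It is \emph{interior} if it is not on the outer face. In a reduced diagram we call an apex \emph{small} if it is interior, regular and of valency less than $8$. We assign the angles
\[
\begin{array}{ll}
\pi/2,\ \pi/4,\ \pi/4&\text{to a triangle with small apex},\\
\pi/4,\ 3\pi/8,\ 3\pi/8&\text{to any other triangle},
\end{array}
\]
the first angle being the one at the apex. For a vertex $z$ let $\theta(z)$ be the sum of the angles of inner faces at $z$, let $j(z)$ be the number of times the boundary of the outer face passes through $z$, and put $\kappa(z)=2\pi-\theta(z)-\pi j(z)$. By Euler's formula,
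\begin{equation}\label{e:GB}
\sum_z\kappa(z)=\begin{cases}4\pi&\text{if there is no outer face,}\\ 2\pi&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{l:angle}
In a reduced diagram we have $\theta(z)\geq2\pi$ for every regular interior vertex $z$.
\end{lemma}

\begin{proof}
If $z$ is an apex, the triangles around it describe a reduced closed path in $\Lambda$, and the claim follows from Lemma~\ref{l:link}.

If $z$ is labelled by a piece $\xi$, they describe a reduced closed path in $\Gamma_\xi$, of some length $k\geq3$. The $k$ corners of this path correspond to the legs at $z$. The two triangles along such a leg have the same apex. Together they contribute $\pi/2$ to $\theta(z)$ if this apex is small, and $3\pi/4$ otherwise. This suffices for $k\geq4$. If the apex is small, the corner is special by Lemma~\ref{l:link}. For $k=3$ we thus get $\theta(z)\geq\pi/2+2\cdot3\pi/4$ from \eqref{e:special}.
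\end{proof}

\begin{lemma}[No collapse]\label{l:embed}
We have $M\cap\tH_w=N_w$ for every vertex $w$ of $\tK$, and no element of $M$ inverts a base.
\end{lemma}

\begin{proof}
For this proof only, we cut each triangle of $\tK$ in two along its altitude, and put $N_w=1$ for the midpoints $w$ of the bases. The halves inherit their angles, with a right angle at the midpoint; an apex is now small if it is regular and fewer than $16$ halves meet there. The link of a midpoint is a $4$-cycle, so Lemma~\ref{l:angle} remains true.

Suppose that $g_0\in M\setminus N_{w_0}$ fixes a vertex $w_0$. Write $g_0g_1\cdots g_k=1$ with $g_i\in N_{w_i}$ for $i\geq1$. Choose a vertex $b$ and paths $p_i$ of positive length from $b$ to $w_i$. Then $p_i\cdot g_ip_i\inv$ leads from $b$ to $g_ib$. The translates of these paths by $g_0\cdots g_{i-1}$ concatenate to a closed path, with which we label a polygon. Gluing the two halves of each of the $k+1$ segments to each other gives a diagram without outer face. Its $1$-skeleton is a star whose leaves have holonomies $g_i^{\pm1}$, up to translation, and all other holonomies are trivial. So it has exactly one singular vertex.

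We can keep this property throughout Lemma~\ref{l:reduce}. This is clear for steps (a) and (b). If a singular vertex is split, then one of the two new vertices is singular and we keep its sphere. If a regular vertex is split, then the new vertices are both regular or both singular. In the first case we keep the sphere containing the old singular vertex, and in the second case the other one.

As $N_w$ acts freely on the link of $w$, a trivial diagram has no or two singular vertices. So we end with a reduced diagram with just one singular vertex. By Lemma~\ref{l:angle} we have $\sum\kappa(z)\leq2\pi$, contradicting \eqref{e:GB}.
\end{proof}

Thus $H$ embeds into $H'$ as the stabilizer of a piece of $K$, and $H'_{x_0}=P_{n+1}$. The links of points in $K$ are copies of $\Lambda$, the links of pieces are unchanged, and the stabilizer of a base has order $2$. The group $H'$ acts regularly on the triangles of $K$, and each triangle has three different edges because $\Lambda$ has no loops. Since $M$ is generated by elements fixing vertices, $K$ is simply connected.

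From now on we use diagrams over $(Q,K)$, where $Q\leq H'$ has order $1$ or $3$. Here a vertex is called regular if its holonomy is trivial. We define the angles as before, and Lemma~\ref{l:angle} holds with the same proof. Since $Q$ is abelian, the product of all holonomies of a diagram, taken with a common orientation, is $1$. The exception is an outer face labelled by a path from $v$ to $qv$, in which case the product is $q^{\pm1}$.

\begin{lemma}[Intersections of pieces]\label{l:pieces}
The following holds in $K$.
\begin{enumerate}
\item A point and a piece are joined by at most one leg. So each piece embeds into $X'$; in particular $X\subseteq X'$.
\item Two different pieces have at most two points in common.
\item If any two of three distinct points lie in a common piece, then all three do.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a closed path of $2k$ legs, where $1\leq k\leq3$. The two triangles on a base $\xi\eta$ form a quadrilateral $u\xi v\eta$. A \emph{slide} replaces a subpath $u\xi v$ running along such a quadrilateral by $u\eta v$. We claim that $c$ can be made to backtrack by a sequence of slides.

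Suppose not. Consider the diagrams over $(1,K)$ whose inner faces are labelled by triangles and whose outer face is labelled by a path obtained from $c$ by slides. By Lemma~\ref{l:reduce} such diagrams exist, and one with the fewest triangles is reduced. In it, $\kappa(z)\leq0$ unless $j(z)=1$. If $j(z)=1$, then there is a triangle at $z$, since the path does not backtrack. For an apex this gives $\kappa(z)\leq3\pi/4$. By \eqref{e:GB} it now suffices to look at the pieces on the outer face.

Let $z$ be such a vertex, with label $\xi$. If $j(z)=1$, the triangles at $z$ describe a path in $\Gamma_\xi$. Its length is at least $2$, for otherwise a slide would remove two triangles. Hence $\theta(z)\geq3\pi/8+\pi/2+3\pi/8$ and $\kappa(z)\leq-\pi/4$. In particular, only apexes can have $\kappa>0$. So \eqref{e:GB} forces $k=3$ and $j=1$ at three apexes, and therefore every side of the outer face is glued to a triangle. A piece $z$ with $j(z)\geq2$ then has at least four triangle corners and $\kappa(z)\leq-\pi$. Altogether $\sum\kappa(z)\leq9\pi/4-3\pi/4<2\pi$. This contradiction proves the claim.

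For $k=1$, a path consisting of two different legs still does so after a slide, as the two legs are then the ends of an edge of $\Gamma_\eta$. This proves 1.

For $k=2$, note that a piece has at most one base belonging to a given pair. So the claim shows that different pieces $\xi,\eta$ containing distinct points $u,v$ are joined by a base belonging to $\{u,v\}$. A third common point would give a second base from $\xi$ to $\eta$ in the link of $u$, contradicting Lemma~\ref{l:link}. This proves 2.

For $k=3$ and three distinct points, slides keep the points, and backtracking means that two of the three pieces coincide. This proves 3.
\end{proof}

\begin{lemma}[Fixed points]\label{l:fix}
Let $a\in H'$ have order $3$ and fix a point $u$. Then $a$ fixes no other point, and every piece fixed by $a$ contains $u$. In particular, the action of $H'$ on $X'$ is $2$-sharp.
\end{lemma}

\begin{proof}
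Let $F$ be the graph of vertices and edges of $K$ fixed by $a$. It contains no base. Since the action of $H$ is $2$-sharp, it contains at most one leg at each piece. So the component of $u$ is a star with centre $u$, and we have to show that $F$ is connected.

Otherwise let $p$ be a path in $K$ joining two components of $F$. Label a polygon by $p\cdot ap\inv$ and glue its two halves. This is a diagram over $(\langle a\rangle,K)$ without outer face and with exactly two singular vertices, whose labels lie in different components of $F$.

Again we can keep this property throughout Lemma~\ref{l:reduce}. The singular vertices have different labels and so are never merged. No sphere can have exactly one singular vertex. After a step (c), therefore, either one of the spheres has two singular vertices with the old labels, or a regular vertex has been split into two singular ones and the old singular vertices have been separated. In the latter case the label of the split vertex lies in $F$, and at least one of the two spheres has the required property.

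The final diagram is not trivial, since its two labels would then be joined by an edge of $F$. So it is reduced. Both singular vertices have $\kappa<2\pi$, contradicting Lemma~\ref{l:angle} and \eqref{e:GB}.

The last assertion follows because point stabilizers are finite $3$-groups.
\end{proof}

It remains to verify condition 3. The pieces and bases of $K$ form a connected graph. For points $u,v$ let $\delta(u,v)$ be the least distance in this graph between a piece containing $u$ and a piece containing $v$. The rays in the following proof play the role of the walls in \cite{Wise}.

\begin{lemma}[Displacement]\label{l:move}
Let $a\in H'$ have order $3$ and fix the point $u$. If $\delta(u,v)\geq1$, then $\delta(v,av)>\delta(u,v)$.
\end{lemma}

\begin{proof}
Put $\ell=\delta(v,av)$, and let $r$ be a path from $v$ to $av$ consisting of a leg, $\ell$ bases and a leg.

\smallskip\noindent
\emph{Step 1: a symmetric disc.}
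Choose a path $p$ from $u$ to $v$ and label a polygon by $p\cdot r\cdot ap\inv$. Glue $p$ to $ap$, and glue $r$ to an outer face labelled by $r$. This is a diagram over $(\langle a\rangle,K)$ with exactly one singular vertex. We reduce it, always keeping the sphere with the outer face. The holonomies on this sphere have product $a^{\pm1}$, and those on a discarded sphere have product $1$. So there is exactly one singular vertex at each stage. Let $o$ be the singular vertex of the final diagram. By Lemma~\ref{l:fix} its label is $u$ or a piece containing $u$.

Pass to the triple cover of the sphere branched over $o$ and the centre of the outer face. This is a reduced diagram over $(1,K)$ whose outer face is labelled by $r\cdot ar\cdot a^2r$. Let $\Delta$ be the complement of its open outer face. It is a simply connected planar complex with a rotation of order $3$ about $o$, which we also call $a$. The only apexes on its boundary are three vertices which we call $v,av,a^2v$.

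Assign the angles in this new diagram, and make each triangle of $\Delta$ a Euclidean triangle with these angles and with base of length $1$. Edges lying in no triangle get length $1$. By Lemma~\ref{l:angle} and the link condition \cite[II.5]{BH}, $\Delta$ is a CAT(0) space. In particular geodesics are unique and local geodesics are geodesics.

Let $\gamma$ be the geodesic from $o$ to $v$. We claim that
\begin{equation}\label{e:tripod}
\gamma,\ a\gamma,\ a^2\gamma\ \text{ make angles of at least $3\pi/4$ with each other at $o$.}
\end{equation}
If $o$ is on the boundary, their directions lie in different components of the link of $o$, and the angles are $\pi$. If $o$ is interior, then $a$ rotates its link by $\theta(o)/3\geq2\pi/3$. This number is a sum of apex angles or of doubled base angles, so it is a multiple of $\pi/4$. Hence it is at least $3\pi/4$, proving \eqref{e:tripod}.

\smallskip\noindent
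\emph{Step 2: there are at most $\ell$ escaping rays.}
A \emph{spoke} is the segment from the apex of a triangle of $\Delta$ to the midpoint of its base. A \emph{ray} travels along spokes by the following rules. At the midpoint of a base it continues along the spoke on the other side; if the outer face lies there, it \emph{exits} through this side of the outer face. At an interior apex it continues along the spoke which leaves an angle of exactly $\pi$ on its left. At $v$, $av$ or $a^2v$ it stops. Rays are geodesics, so they have finite length. A ray can be traced backwards in only one way.

A ray starting at a point $y\in\gamma\setminus\{o,v\}$ is \emph{escaping} if its initial direction is not that of $\gamma$ towards $v$, and makes an angle of at least $\pi/4$ with the direction towards $o$. If $y$ is the midpoint of a base on the boundary, then $\gamma$ runs along this base. In this case there are two escaping rays at $y$, one on each side of the base, where we count a ray of length $0$ for a side belonging to the outer face.

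An escaping ray does not meet $\gamma$ again, as geodesics are unique. Nor does it meet $a^{\pm1}\gamma$ in a point $y'$. Otherwise, by \eqref{e:tripod}, the triangle $oyy'$ would have angles at least $3\pi/4$ at $o$ and at least $\pi/4$ at $y$. So would its Euclidean comparison triangle, which is impossible. Hence every escaping ray exits.

If we trace it backwards from its exit, its starting point is the first point we reach on $\gamma\cup a\gamma\cup a^2\gamma$. So the escaping rays and their images under $a$ and $a^2$ exit through pairwise different sides. There are only $3\ell$ sides labelled by bases, and thus at most $\ell$ escaping rays.

\smallskip\noindent
\emph{Step 3: there are more than $\delta(u,v)$ escaping rays.}
The spokes and the midpoints of the bases cut $\Delta$ into regions, one around each vertex labelled by a piece. We follow $\gamma$ from $o$ to $v$ and record the piece of the current region. Where $\gamma$ runs along spokes, it does so from one apex to another, and there we record the region on its left. The first piece recorded contains $u$ and the last one contains $v$. The record changes only at the following two kinds of points $y\in\gamma\setminus\{o,v\}$. We call the distance between the old and the new piece the \emph{cost} of $y$, so that the total cost is at least $\delta(u,v)$.

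\begin{enumerate}
\item[(i)] $\gamma$ crosses a spoke or a midpoint at $y$, and $y$ is not an apex. The cost is at most $1$. Of the two opposite rays starting at $y$, at least one is escaping.
\item[(ii)] $y$ is an apex, necessarily interior, of valency $m$. The cost is at most $m/2$. If $m\geq8$, then at most two spokes make an angle less than $\pi/4$ with the direction towards $o$, and at most one points towards $v$. This leaves at least $m-3>m/2$ escaping rays. If $m$ is $4$ or $6$, the spokes are $\pi/2$ apart and there are at least $m-2$ escaping rays. Their number exceeds $m/2$ unless $m=4$ and $\gamma$ leaves $y$ along a spoke. In that case $\theta(y)=2\pi$, so $\gamma$ arrives along the opposite spoke and the cost is at most $1$.
\end{enumerate}

Thus the number of escaping rays at $y$ is at least the cost, and it is larger than the cost in case (ii). As $\delta(u,v)\geq1$, one of the two cases occurs. It suffices to show that if case (i) occurs, then it occurs somewhere with two escaping rays.

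Suppose that there is only one escaping ray at a point $y$ as in (i). Then $\gamma$ crosses a spoke with some apex $w$ at an angle $0<\psi<\pi/4$. Let $\alpha\in\{\pi/4,\pi/2\}$ be the angle of the triangles at $w$. Follow $\gamma$ from $y$ in the direction which makes the angle $\psi$ with the segment from $y$ to $w$. It meets a leg at $w$ transversally in an interior point. As $\gamma$ is a geodesic, it continues straight into a second triangle with apex $w$. It meets the spoke of this triangle at distance
\[|wy|\,\frac{\sin\psi}{\sin(\psi+\alpha)}<|wy|\]
from $w$, and at the angle $\psi+\alpha$. Since $\pi/4<\psi+\alpha<3\pi/4$, both rays starting there are escaping.

Steps 2 and 3 together give $\ell>\delta(u,v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:join}]
By Lemmas~\ref{l:embed}, \ref{l:pieces} and \ref{l:fix}, $(H',X')$ is a transitive and $2$-sharp extension of $(H,X)$ with $H'_{x_0}=P_{n+1}$. The image of $s$ flips $B$ in case 1 and takes $E$ to $B$ in case 2.

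To check condition 3, suppose that $w=av=bu$ with $u\neq v$, $a\in\Phi^2(H'_u)$ and $b\in\Phi^2(H'_v)$. Then $u,v,w$ are distinct, and $a,b$ have order $3$. We have
\[\delta(v,av)=\delta(bv,bu)=\delta(u,v),\]
so both sides are $0$ by Lemma~\ref{l:move}. By Lemma~\ref{l:pieces} the points $v,av,a^2v$ lie in a unique piece. This piece is fixed by $a$, and so it contains $u$ by Lemma~\ref{l:fix}. In the same way $u,bu,b^2u$ lie in a piece which is fixed by $b$ and contains $v$. Both pieces contain $u,v,w$, so they coincide, and after a translation we may assume that they are $X$. Then $a\in H\cap\Phi^2(H'_u)=\Phi^2(H_u)$ and likewise $b\in\Phi^2(H_v)$. This contradicts condition 3 for $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $E=\{x_0,\tau x_0\}$. At most two applications of Proposition~\ref{p:join} bring a given pair into the orbit of $E$, and Lemma~\ref{l:inv} makes a given element a product of four involutions. All groups and sets involved are countable. So we can arrange these steps into a chain of extensions $(G_i,X_i)$, $i<\omega$, with each $G_i$ acting well, in which every pair and every group element is eventually treated and Lemma~\ref{l:inv} is applied infinitely often. Let $G$ and $Y$ be the unions.

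The action of $G$ on $Y$ is $2$-sharp and transitive on pairs, and $\tau$ flips $E$. So it is sharply $2$-transitive. After each use of Lemma~\ref{l:inv} there is a pair outside the orbit of $E$. Hence Proposition~\ref{p:join} is also applied infinitely often, and $G_{x_0}=P$.

Finally, a nontrivial normal subgroup $N$ of $G$ is transitive. So $G/N$ is a quotient of $P$ and has no involutions. Since $G$ is generated by involutions, $N=G$.
\end{proof}

\end{document}
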